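\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Pseudo-effectivity in K\"ahler families]
{On Pseudo-Effectivity of Canonical Divisors in K\"ahler Families without the Minimal Model Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacon, Li and Rao used the transcendental minimal model program to show that pseudo-effectivity of the canonical divisor is stable in a K\"ahler family whose fibers have canonical singularities, provided that one fiber is projective. We give a short proof in which the maximum principle replaces the minimal model program. Like theirs, it starts from Ou's uniruledness criterion for manifolds. No fiber needs to be projective, so we also obtain their conjecture on the stability of pseudo-effectivity and uniruledness.
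\end{abstract}

\keywords{K\"ahler family, pseudo-effectivity, uniruledness, maximum principle}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Introduction}

The first division in the classification of compact K\"ahler varieties separates those covered by rational curves from those with pseudo-effective canonical divisor. This paper gives a short proof that a deformation with canonical singularities cannot pass from one class to the other.

For smooth projective families, the stability of pseudo-effectivity goes back to H. Tsuji \cite{Tsuji}. For smooth K\"ahler families, uniruledness is stable by the work of A. Fujiki and M. Levine \cite{Fujiki81,Levine}. The two properties are linked by a theorem of W. Ou, for which Li--Sun--Wang--Zhou \cite{LSWZ} have since found another proof.

\begin{theorem}[{\cite[Theorem 1.1]{Ou25}}]\label{Ou}
A compact K\"ahler manifold whose canonical bundle is not pseudo-effective is uniruled.
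\end{theorem}

This settles the smooth case (cf. \cite[Corollary 5.5]{CP25}). Singular fibers pose a new problem: their rational curves may run through singular points, and then there is no evident way to move them into nearby fibers. Hacon--Li--Rao overcame it when one fiber is projective.

\begin{theorem}[{\cite[Theorem 1.2]{HLR}}]\label{HLRthm}
Let $f:X\to S$ be a K\"ahler family over a smooth, connected, relatively compact curve, all of whose fibers have canonical singularities. If $X_0$ is projective, then the pseudo-effectivity of $K_{X_0}$ is equivalent to that of $K_X$ over $S$.
\end{theorem}

Besides Theorem \ref{Ou}, their proof uses Das--Hacon's transcendental minimal model program (MMP) and base point free theorem on $X_0$ \cite{DH24}, the extension of each contraction and flip to the family after Koll\'ar \cite{Kollar21}, the deformation of canonical singularities, and the relative Douady space. They conjectured that projectivity is unnecessary \cite[Conjecture 1.4]{HLR}, and observed that their method would show this given the MMP and the base point free theorem for K\"ahler varieties; on these, see Hacon--Xie \cite{HX26}.

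We prove Theorem \ref{HLRthm} and the conjecture together, with no MMP.

\begin{theorem}[Theorem \ref{Global}]\label{Main}
Let $f:X\to S$ be a K\"ahler family over a smooth connected curve, all of whose fibers have canonical singularities. Then exactly one of the following holds:\\
\emph{(1)} every $K_{X_t}$ is pseudo-effective and no $X_t$ is uniruled;\\
\emph{(2)} no $K_{X_t}$ is pseudo-effective and every $X_t$ is uniruled.
\end{theorem}

The idea is to avoid deforming anything out of a singular fiber, and instead to take limits into it. First, semipositively curved metrics on the $K_{X_t}$ have, after rescaling, a non-trivial limit on any normal fiber (Proposition \ref{Closed}). The one danger is that their weights concentrate at the singular points, and the maximum principle on slices rules this out. So if one fiber has a canonical divisor that is not pseudo-effective, the same holds for a smooth fiber of a resolution of $X$. Theorem \ref{Ou}, applied to this single manifold, gives a free rational curve. Its deformations and their limits then fill the resolution (Proposition \ref{Spread}), and every fiber is uniruled. Apart from Theorem \ref{Ou}, we quote only resolution of singularities and the three classical results stated in Section \ref{Preliminaries}.

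Both steps have predecessors. For a Bott--Chern class on the total space, the first is close to a compactness result of Pan--Trusiani \cite[Proposition 2.8]{PT}. That result rests on a uniform estimate conjectured in \cite[Conjecture 3.1]{DGG} and proved in \cite[Corollary 4.8]{Ou22}, which we do not need. A maximum principle near isolated singularities also appears in \cite{PT}. The second step is a form of the Fujiki--Levine theorem, carried out with Douady spaces in \cite[Proposition 5.3 and Corollary 5.5]{HLR}; we use instead a connectedness argument familiar from Gromov's theory of holomorphic curves \cite{Gromov}. The results of \cite{HLR} on volumes and plurigenera are not treated here; see \cite{LPWZ,LW} for later work on them.

As in \cite{HLR}, a \emph{family} $f:X\to S$ is a proper surjective morphism with connected fibers from a normal complex variety to a smooth connected curve, and it is \emph{K\"ahler} if $X$ is. The fiber $X_t$ is the complex subspace cut out by a local coordinate of $S$ centered at $t$. We write $\dim X=n+1$ and disregard the trivial case $n=0$.

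\textbf{Organization of the paper.}
Section \ref{Preliminaries} recalls what we need about plurisubharmonic functions and rational curves. Sections \ref{Section: Closed} and \ref{Section: Spread} contain the two steps just described and are independent of each other. Section \ref{Section: Global} combines them.

\section{Preliminaries: pseudo-effectivity and rational curves}\label{Preliminaries}

\subsection{Pseudo-effective canonical divisors}
We count the constant $-\infty$ as a plurisubharmonic (psh) function.

\begin{theorem}[{Grauert--Remmert, \cite{GR}}]\label{GRext}
Every psh function on the regular locus of a normal complex space extends to a psh function on the whole space.
\end{theorem}

It is convenient to work with the duals of singular metrics on the canonical bundle.

\begin{definition}\label{Def: psef}
Let $M$ be a connected complex manifold. A \emph{psh seminorm} on $-K_M=\det T_M$ is a function $\|\cdot\|:\det T_M\to[0,\infty)$, not identically zero, such that $\|\lambda v\|=|\lambda|\,\|v\|$ for $\lambda\in\C$ and $\log\|\xi\|$ is psh for every local holomorphic section $\xi$. For a normal compact variety $Z$, we call $K_Z$ \emph{pseudo-effective} if $-K_{Z_\reg}$ carries a psh seminorm.
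\end{definition}

Since $M$ is connected, the set of points over which a psh seminorm vanishes has measure zero.

\begin{remark}\label{Rmk: psef}
If $K_Z$ is $\Q$-Cartier, Definition \ref{Def: psef} is the usual one. Indeed, a closed positive current representing $c_1(K_Z)$ is the curvature of a singular metric, whose dual over $Z_\reg$ is a psh seminorm. Conversely, the weights of a psh seminorm with respect to local generators of a multiple of $K_Z$ extend to $Z$ by Theorem \ref{GRext}.
\end{remark}

\subsection{Rational curves}
A \emph{rational curve} is a non-constant holomorphic map from $\PP^1$, or its image. A variety is \emph{uniruled} if its general point lies on a rational curve. A rational curve $g$ in a manifold $M$ is \emph{free} if $g^*T_M\cong\bigoplus\cO(a_j)$ with all $a_j\ge0$.

\begin{theorem}[{Douady, Kodaira, \cite{Douady,Kodaira}}]\label{Hom}
For a complex manifold $M$, the holomorphic maps $\PP^1\to M$, with the compact-open topology, form a complex space $H$, and the evaluation $\PP^1\times H\to M$ is holomorphic. If $H^1(\PP^1,g^*T_M)=0$, then $H$ is smooth at $g$ with tangent space $H^0(\PP^1,g^*T_M)$.
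\end{theorem}

\begin{theorem}[{Gromov, \cite{Gromov}, see also \cite[Theorem 1]{IS}}]\label{Compactness}
In a K\"ahler manifold $(M,\omega)$, let $g_k$ be rational curves of area $\int_{\PP^1}g_k^*\omega\le d$, all contained in one compact set. Then a subsequence of their images converges in the Hausdorff sense to a finite union of rational curves of area at most $d$.
\end{theorem}

The next two lemmata are standard (cf. \cite[II.3 and IV.1]{Kollar96}). We include the proofs because $M$ may be neither compact nor algebraic.

\begin{lemma}\label{Free}
Let $M$ be a connected complex manifold.\\
\emph{(a)} The non-free rational curves all lie in a countable union $N$ of locally closed complex submanifolds of positive codimension. In particular, if rational curves cover a non-empty open subset of $M$, then one of them is free.\\
\emph{(b)} If $x$ lies on a free rational curve $g$, then the rational curves homotopic to $g$ cover a neighborhood of $x$.
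\end{lemma}

\begin{proof}
Let $e:H\to M$ be the map $g\mapsto g(0)$. Any point of a rational curve becomes the image of $0$ after a reparametrization.

(a) As $H$ is second countable, it is a countable union of locally closed submanifolds $H_i$ on each of which $e$ has constant rank. The image of the differential of $e|_{H_i}$ at $g$ consists of values at $0$ of global sections of $g^*T_M$. So if the rank is $\dim M$, every rational curve in $H_i$ is free. Let $N$ be the union of the remaining $e(H_i)$. It has the stated form by the constant rank theorem.

(b) Assume that $g(0)=x$. Freeness gives $H^1(\PP^1,g^*T_M)=0$ and the global generation of $g^*T_M$. Hence $H$ is smooth at $g$ and $e$ is a submersion there, so it maps a small connected neighborhood of $g$ onto a neighborhood of $x$.
\end{proof}

\begin{lemma}\label{Easy}
If a compact variety $Z$ with canonical singularities is uniruled, then $K_Z$ is not pseudo-effective.
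\end{lemma}

\begin{proof}
Suppose that it is, and let $\nu:M\to Z$ be a resolution. Since $K_M-\nu^*K_Z$ is effective, $-K_M$ carries a psh seminorm. The rational curves through general points of $Z$ lift to $M$, so $M$ contains a free rational curve $g$ by Lemma \ref{Free}(a). The non-zero map $dg:\cO(2)\to g^*T_M$ shows that $\deg g^*(-K_M)\ge2$. By Lemma \ref{Free}(b), we may move $g$, keeping this degree, so that the seminorm does not vanish over $g(0)$. Choose a section $\sigma$ of $g^*(-K_M)$ with $\sigma(0)\ne0$ and $\sigma(\infty)=0$. Then $\log\|\sigma\|$ is a non-constant subharmonic function on $\PP^1$, which is impossible.
\end{proof}

\section{Maximum principle and closedness of pseudo-effectivity in families}\label{Section: Closed}

In this section $f:X\to S$ is a family with normal fibers, not necessarily K\"ahler. We fix $0\in S$ and a local coordinate $t$ centered there, so that $f$ is a function near $X_0$.

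Let $X^\circ$ be the open set where $X$ is smooth and $f$ is a submersion. Then
\[
X_t^\circ:=X^\circ\cap X_t=(X_t)_\reg .
\]
Indeed, at a smooth point $x$ of $X_t$, the maximal ideal of the $(n+1)$-dimensional ring $\cO_{X,x}$ is generated by an equation of $X_t$ and $n$ further elements. Each $X_t^\circ$ is connected, because $X_t$ is normal and connected.

We first bound psh functions on the fibers by their values on a fixed compact subset of $X^\circ$.

\begin{lemma}\label{MaxPrinciple}
Let $W\subset X$ be an open neighborhood of a point $x\in X_0$. There are an open neighborhood $V\Subset W$ of $x$ and a compact set $L\subset W\cap X^\circ$ such that
\[
\sup_{V\cap X_t}u\le\sup_{L\cap X_t}u
\]
for every $t$ and every psh function $u$ on $W\cap X_t$.
\end{lemma}

\begin{proof}
After shrinking $W$, embed it as a closed analytic subset of an open ball in $\C^r$ centered at $x=0$. Since $\dim\operatorname{Sing}(X_0)\le n-1$, there are a linear map $h:\C^r\to\C^{n-1}$ and a smaller concentric open ball $B$ such that
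\[
\operatorname{Sing}(X_0)\cap h^{-1}(0)\cap\overline B\subset\{x\}.
\]
Thus $F=(f,h):W\to\C^n$ has no zero on the compact set $(W\setminus X^\circ)\cap\partial B$. Choose $\varepsilon>0$ with $|F|>\varepsilon$ on that set, and put
\[
V=W\cap B\cap\{|F|<\varepsilon\},\qquad
L=W\cap\partial B\cap\{|F|\le\varepsilon\}\subset X^\circ .
\]
Let $y\in V\cap X_t$. The analytic set $A=F^{-1}(F(y))\subset W\cap X_t$ is defined by $n$ equations in a space of pure dimension $n+1$, so it has no isolated point. The maximum principle on $A$ gives $u(y)\le\sup_{A\cap\partial B}u$, and $A\cap\partial B\subset L\cap X_t$.
\end{proof}

\begin{proposition}\label{Closed}
In a family with normal fibers, the set of $t\in S$ for which $K_{X_t}$ is pseudo-effective is closed.
\end{proposition}

\begin{proof}
Let $t_k\to0$, and let $\|\cdot\|_k$ be a psh seminorm on $-K_{X^\circ_{t_k}}$. We rescale these seminorms and take their upper limit.

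The sheaf $\mathcal F=(\bigwedge^n\Omega^1_{X/S})^*$ is coherent on $X$. On $X^\circ$ it is a line bundle, which restricts to $-K_{X_t^\circ}$ on each fiber. Cover $X_0$ by finitely many sets $V_i$, where $(W_i,V_i,L_i)$ is as in Lemma \ref{MaxPrinciple} and $\mathcal F|_{W_i}$ is generated by finitely many sections $\xi_{ij}$. Since $f$ is proper, we may assume that the $V_i$ cover every $X_{t_k}$. By Theorem \ref{GRext}, $\log\|\xi_{ij}\|_k$ extends to a psh function on $W_i\cap X_{t_k}$, which is bounded above on $V_i\cap X_{t_k}$. As the $\xi_{ij}$ generate $\mathcal F$ and $\|\cdot\|_k\not\equiv0$, we can multiply $\|\cdot\|_k$ by a positive constant so that
\begin{equation}\label{Normalization}
\max_{i,j}\ \sup_{V_i\cap X_{t_k}}\log\|\xi_{ij}\|_k=0 .
\end{equation}
By Lemma \ref{MaxPrinciple} and upper semi-continuity, for each $k$ there are indices $a,b$ and a point $y_k\in L_a\cap X_{t_k}$ with $\|\xi_{ab}(y_k)\|_k\ge1$. Passing to a subsequence, we may assume that $a,b$ do not depend on $k$ and that
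\[
y_k\longrightarrow y\in L_a\cap X_0\subset X_0^\circ .
\]

For $v\in\det T_{X_0^\circ}$, set
\[
\|v\|=\sup\Big\{\limsup_{k\to\infty}\|v_k\|_k\ \Big|\ v_k\in\det T_{X^\circ_{t_k}},\ v_k\to v\Big\},
\]
where convergence takes place in the line bundle $\mathcal F|_{X^\circ}$. Then $\|\xi_{ab}(y)\|\ge1$, so $\|\cdot\|\not\equiv0$.

Near a point of $X_0^\circ\cap V_i$, choose coordinates $(z,t)$ on $X$ and an index $j$ such that $\xi_{ij}$ is a local frame of $\mathcal F$. For large $k$, the functions $\varphi_k(z)=\log\|\xi_{ij}(z,t_k)\|_k$ are psh on a fixed ball, and $\varphi_k\le0$ by \eqref{Normalization}. Hence $\|\cdot\|$ is finite and homogeneous there, and
\[
\log\|\xi_{ij}(z,0)\|=\lim_{l\to\infty}\Big(\sup_{k\ge l}\varphi_k\Big)^*(z),
\]
where the star denotes upper semi-continuous regularization. The right-hand side is a decreasing limit of psh functions, so it is psh. Therefore $\|\cdot\|$ is a psh seminorm on $-K_{X_0^\circ}$.
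\end{proof}

\section{Extension of free rational curves to all fibers}\label{Section: Spread}

We now turn to smooth total spaces. The fibers in this section are arbitrary.

\begin{proposition}\label{Spread}
Let $\pi:Y\to\Delta$ be a proper holomorphic map from a connected K\"ahler manifold to a disk. If $Y$ contains a free rational curve, then every point of $Y$ lies on a rational curve contained in a fiber of $\pi$.
\end{proposition}

\begin{proof}
Holomorphic functions on $\PP^1$ are constant, so every rational curve in $Y$ lies in a fiber. Let $d$ be the area of the given free curve, and let $R\subset Y$ be the union of all rational curves of area at most $d$.

The set $R$ is closed. Indeed, if $y_k\in R$ converge to $y$, then the corresponding curves stay in a compact set since $\pi$ is proper, and Theorem \ref{Compactness} gives $y\in R$.

Homotopic curves have the same area, as the K\"ahler form is closed. So by Lemma \ref{Free}(b), a free rational curve of area at most $d$ lies in the interior of $R$. It follows that this interior is non-empty, and that the boundary $\partial R$ is contained in the set $N$ of Lemma \ref{Free}(a).

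Now $N$ has real codimension at least two, so the closed set $\partial R$ does not disconnect $Y$. (In a coordinate ball, the cones over $N$ with vertices $p,q\notin\partial R$ have measure zero, so for almost every point $c$ the segments $[p,c]$ and $[c,q]$ avoid $\partial R$.) But $Y\setminus\partial R$ is the disjoint union of two open sets, the interior of $R$ and $Y\setminus R$. Hence $R=Y$.
\end{proof}

\section{Global stability of pseudo-effectivity and uniruledness}\label{Section: Global}

Propositions \ref{Closed} and \ref{Spread} combine into a statement that requires only normal fibers.

\begin{theorem}\label{Normal}
Let $f:X\to S$ be a K\"ahler family with normal fibers. If the canonical divisor of one fiber is not pseudo-effective, then every fiber is uniruled.
\end{theorem}

\begin{proof}
For each coordinate disk $\Delta\Subset S$, Hironaka's theorem, applied over a neighborhood of $\overline\Delta$, gives a projective resolution $\mu:Y_\Delta\to f^{-1}(\Delta)$ that is an isomorphism over $X^\circ$. The manifold $Y_\Delta$ is K\"ahler (cf. \cite[Lemma 4.4]{Fujiki78}). Since $X$ is normal, $\mu$ has connected fibers, so $Y_\Delta$ and the fibers of $\pi=f\circ\mu$ are connected. Call $\Delta$ \emph{good} if $Y_\Delta$ contains a free rational curve.

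\smallskip
\emph{Step 1. Some disk is good.}
By Proposition \ref{Closed}, there is a disk $\Delta$ over which no $K_{X_t}$ is pseudo-effective. By Sard's theorem, $\pi$ has a regular value $t\in\Delta$. The compact K\"ahler manifold $M=\pi^{-1}(t)$ contains $X_t^\circ$ as an open subset. A psh seminorm on $-K_M$ would restrict to one on $-K_{X_t^\circ}$, so $K_M$ is not pseudo-effective. By Theorem \ref{Ou} and Lemma \ref{Free}(a), $M$ contains a free rational curve $g$. The sequence
\[
0\to g^*T_M\to g^*T_{Y_\Delta}\to\cO_{\PP^1}\to0
\]
splits because $H^1(\PP^1,g^*T_M)=0$. Thus $g$ is free in $Y_\Delta$.

\smallskip
\emph{Step 2. The fibers over a good disk are uniruled.}
Let $\Delta$ be good, $s\in\Delta$ and $x\in X_s^\circ$. Proposition \ref{Spread} gives a rational curve in $\pi^{-1}(s)$ through $\mu^{-1}(x)$. Since $\mu$ is an isomorphism near that point, its image is a rational curve in $X_s$ through $x$.

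\smallskip
\emph{Step 3. Every disk is good.}
Suppose that $\Delta'$ meets a good disk $\Delta$. The curves of Step 2 over $\Delta\cap\Delta'$ lift to $Y_{\Delta'}$ and cover a non-empty open subset of it. So $\Delta'$ is good by Lemma \ref{Free}(a). As $S$ is connected, all disks are good by Step 1, and Step 2 completes the proof.
\end{proof}

\begin{theorem}\label{Global}
Let $f:X\to S$ be a K\"ahler family all of whose fibers have canonical singularities. Then either every $K_{X_t}$ is pseudo-effective and no $X_t$ is uniruled, or no $K_{X_t}$ is pseudo-effective and every $X_t$ is uniruled.
\end{theorem}

\begin{proof}
If every $K_{X_t}$ is pseudo-effective, then no fiber is uniruled by Lemma \ref{Easy}. Otherwise every fiber is uniruled by Theorem \ref{Normal}, and then no $K_{X_t}$ is pseudo-effective, again by Lemma \ref{Easy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HLRthm}]
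In \cite{HLR}, pseudo-effectivity over the curve $S$ means pseudo-effectivity on $X_t$ for all $t$ outside a countable set. By adjunction, $K_X$ restricts to $K_{X_t^\circ}$ on $X_t^\circ$. In view of Remark \ref{Rmk: psef}, $K_X$ is therefore pseudo-effective over $S$ exactly when $K_{X_t}$ is pseudo-effective for all but countably many $t$. This condition and the pseudo-effectivity of $K_{X_0}$ both hold in the first case of Theorem \ref{Global}, and both fail in the second.
\end{proof}

\begin{remark}
Canonical singularities enter only through Lemma \ref{Easy}. Thus, if $X_0$ has canonical singularities and $K_{X_0}$ is pseudo-effective, then every $K_{X_t}$ is pseudo-effective even when the other fibers are merely normal. Normality alone does not suffice for Theorem \ref{Global}: the K3 surfaces $x^4+y^4+z^4+tw^4=0$ in $\PP^3$ degenerate at $t=0$ to a normal cone, which is uniruled.
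\end{remark}

\begin{thebibliography}{LPWZ26}

\bibitem[CP25]{CP25}
J. Cao and M. P\u{a}un, \emph{Remarks on relative canonical bundles and algebraicity criteria for foliations in K\"ahler context}, arXiv:2502.02183.

\bibitem[DGG23]{DGG}
E. Di Nezza, V. Guedj, and H. Guenancia, \emph{Families of singular K\"ahler--Einstein metrics}, J. Eur. Math. Soc. \textbf{25} (2023), 2697--2762.

\bibitem[DH24]{DH24}
O. Das and C. D. Hacon, \emph{Transcendental minimal model program for projective varieties}, arXiv:2412.07650.

\bibitem[Do66]{Douady}
A. Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier \textbf{16} (1966), 1--95.

\bibitem[Fj78]{Fujiki78}
A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

\bibitem[Fj81]{Fujiki81}
A. Fujiki, \emph{Deformation of uniruled manifolds}, Publ. Res. Inst. Math. Sci. \textbf{17} (1981), 687--702.

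\bibitem[GR56]{GR}
H. Grauert and R. Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956), 175--194.

\bibitem[Gr85]{Gromov}
M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[HLR26]{HLR}
C. D. Hacon, Y. Li, and S. Rao, \emph{On pseudo-effectivity and volumes of adjoint classes in K\"ahler families with projective central fiber}, arXiv:2602.04158.

\bibitem[HX26]{HX26}
C. D. Hacon and L. Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[IS99]{IS}
S. Ivashkovich and V. Shevchishin, \emph{Gromov compactness theorem for stable curves}, arXiv:math/9903047.

\bibitem[Kd62]{Kodaira}
K. Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. (2) \textbf{75} (1962), 146--162.

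\bibitem[Kl96]{Kollar96}
J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer-Verlag, Berlin, 1996.

\bibitem[Kl21]{Kollar21}
J. Koll\'ar, \emph{Deformations of varieties of general type}, Milan J. Math. \textbf{89} (2021), 345--354.

\bibitem[LPWZ26]{LPWZ}
Y. Li, M. P\u{a}un, Z. Wang, and X. Zhou, \emph{Psh variation of singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth K\"ahler families}, arXiv:2610.07826.

\bibitem[LSWZ26]{LSWZ}
Y. Li, H. Sun, Z. Wang, and X. Zhou, \emph{Disc functionals and rational curves}, arXiv:2611.30833.

\bibitem[Lv81]{Levine}
M. Levine, \emph{Deformations of uniruled varieties}, Duke Math. J. \textbf{48} (1981), 467--473.

\bibitem[LW26]{LW}
K. Liu and X. Wan, \emph{Invariance of logarithmic plurigenera and adjoint volumes in K\"ahler families}, arXiv:2610.26519.

\bibitem[Ou22]{Ou22}
W. Ou, \emph{Admissible metrics on compact K\"ahler varieties}, arXiv:2201.04821.

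\bibitem[Ou25]{Ou25}
W. Ou, \emph{A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[PT23]{PT}
C.-M. Pan and A. Trusiani, \emph{K\"ahler--Einstein metrics on families of Fano varieties}, arXiv:2304.08155.

\bibitem[Ts02]{Tsuji}
H. Tsuji, \emph{Deformation invariance of plurigenera}, Nagoya Math. J. \textbf{166} (2002), 117--134.

\end{thebibliography}

\end{document}
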